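\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\kk}{\mathfrak k}
\newcommand{\hh}{\mathfrak h}
\newcommand{\rr}{\mathfrak r}
\newcommand{\zz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{The local conservation laws of the Einstein equations:\\
A proposition on vanishing divergences.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all generalized symmetries, local conservation laws and local
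symplectic currents of the Einstein--Yang--Mills--Higgs equations, in every
dimension $n\ge4$ and every signature. The number of derivatives is arbitrary
and no covariance is assumed. Only the evident ones exist. As a consequence, the
usual action is the only local action for these equations, up to a constant
factor, a divergence and terms quadratic in the equations. Anderson and Torre
classified the symmetries of the four-dimensional vacuum equations.

The proof includes an analogue of Alexakis' proposition on vanishing divergences
with at least three factors. The cases of one and two factors are settled by a
transport equation along null geodesics.
\end{abstract}
\tableofcontents

\section{Introduction}

Linearized gravity on flat space has infinitely many local symmetries and
conservation laws. This paper asks which such structures the full Einstein
equations possess, with or without matter.

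Fix $n\ge4$ and a signature. Fix also a Lie algebra $\kk$ with an invariant
Euclidean inner product, an orthogonal representation $\hh$ of $\kk$, and a
smooth invariant function $U$ on $\hh$. Both spaces are finite-dimensional and
may be zero. The fields $u=(g,A,\phi)$ on $\mathbb R^n$ are a metric, a
$\kk$-valued connection form with curvature $F$, and an $\hh$-valued function.
The Lagrangian is
\begin{equation}
\cL=\big(\mathrm{Scal}-\tfrac14|F|^2-\tfrac12|\nabla\phi|^2-U(\phi)\big)dV_g,
\qquad |F|^2=\langle F_{ab},F^{ab}\rangle .
\end{equation}
A cosmological constant $\Lambda$ is the case $U=2\Lambda$. The field equations
are $E=(E^g,E^A,E^\phi)=0$, where
\begin{equation}\label{eqs}
\begin{split}
E^g_{ab}&=-2\mathrm{Ric}_{ab}+T(F,F)_{ab}
+\langle\nabla_a\phi,\nabla_b\phi\rangle+\tfrac{2}{n-2}Ug_{ab},\\
\langle E^A_b,t\rangle&=\langle\nabla^aF_{ab},t\rangle
-\langle\nabla_b\phi,t\phi\rangle\quad(t\in\kk),\qquad
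E^\phi=\Box\phi-\operatorname{grad}U .
\end{split}
\end{equation}
Here $\Box=\nabla^a\nabla_a$, and $T$ is the symmetric bilinear map with
$$T(F,F)_{ab}=\langle F_{ac},F_b{}^c\rangle-\tfrac1{2(n-2)}|F|^2g_{ab}.$$

Let $\cE$ be the space of infinite jets of fields at which $E$ and all its
derivatives vanish. A {\it local function} is a smooth function of $x$ and of
finitely many derivatives of $u$, restricted to $\cE$. Everything below concerns
germs at an arbitrary fixed point of $\cE$. In particular, the results apply to
expressions that are defined only for generic solutions.

Let $L$ be the linearization of $E$. A {\it generalized symmetry} is a variation
$Q=(h,a,\psi)$ of the fields, with local functions as components, such that
$LQ=0$ on $\cE$. There are two evident kinds. The {\it gauge symmetries} are
\begin{equation}
K(X,\chi)=\big(\nabla_aX_b+\nabla_bX_a,\ \iota_XF+\nabla\chi,\
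\nabla_X\phi-\chi\phi\big),
\end{equation}
where the vector field $X$ and the $\kk$-valued function $\chi$ are local. The
{\it rigid symmetries} are
\begin{equation}\label{rigid}
Q=(fg,\ CA,\ D\phi+\phi_1),
\end{equation}
where $f\in\mathbb R$, $C\in\operatorname{Der}\kk$, $D\in\mathfrak{so}(\hh)$ and
$\phi_1\in\hh$ are constants such that, for all $t\in\kk$,
\begin{equation}\label{rigid2}
\begin{gathered}
C+C^{\top}=f\,\mathrm{id}_\kk,\qquad [D,t]=Ct\ \text{ on }\hh,\\
t\phi_1=0,\qquad dU(D\phi+\phi_1)=-fU .
\end{gathered}
\end{equation}
The variation of $\cL$ under (\ref{rigid}) is $\frac{n-2}2f\cL$.

We write $\rr$ for the space of rigid symmetries modulo the constant gauge
transformations $K(0,t)$, and $\rr_0\subset\rr$ for the subspace $f=0$. We write
$\zz$ for the set of central elements of $\kk$ that act trivially on $\hh$. We
prove:

\begin{theorem}\label{thm1}
Every generalized symmetry of (\ref{eqs}) is the sum of a gauge symmetry and a
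rigid symmetry. The space of generalized symmetries modulo gauge symmetries is
$\rr$.
\end{theorem}

Next consider $r$-forms on $\mathbb R^n$ that depend locally on a solution, and
locally, multilinearly and skew-symmetrically on $\sigma$ solutions of the
linearized equations. Let $H^{r,\sigma}$ be the space of closed forms of this
kind modulo exact ones. The conservation laws are the spaces $H^{r,0}$ with
$r<n$. The symplectic currents form $H^{n-1,2}$, and $\omega$ denotes the usual
symplectic current of $\cL$.

\begin{theorem}\label{thm2}
For $r<n$ the spaces $H^{r,\sigma}$ vanish, with these exceptions:
$H^{0,0}=\mathbb R$, and
$$H^{n-2,0}\cong H^{n-2,1}\cong\zz,\qquad H^{n-1,0}\cong\rr_0,\qquad
H^{n-1,1}\cong\rr,$$
$$H^{n-1,2}=\mathbb R[\omega]\neq0 .$$
The conservation laws are represented by the fluxes $\langle t,*F\rangle$,
$t\in\zz$, and by the Noether currents of $\rr_0$.
\end{theorem}

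Finally, let $I$ be the ideal generated by $E$ and its total derivatives, among
functions on the full jet space.

\begin{theorem}\label{thm3}
Let $\cL'$ be a Lagrangian of any finite order for the same fields. Assume that
its Euler--Lagrange expression vanishes on $\cE$. Then
$$\cL'=c\,\cL+d\eta+\cL'',$$
where $c$ is a constant, $\eta$ is a local $(n-1)$-form, and the coefficient of
$\cL''$ lies in $I^2$.
\end{theorem}

For example, the vacuum equations have no nontrivial local conservation law in
any dimension $n\ge4$. Their only symmetry beyond the gauge symmetries is the
constant rescaling of $g$, and it requires $\Lambda=0$. For the Einstein--Maxwell
equations the only conservation law is the electric flux. Nonlocal symmetries,
such as duality rotations of the potential $A$, lie outside these statements.
\newline

{\bf The analogy with Alexakis' work:} The proof of the Deser--Schwimmer
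conjecture rests on the algebraic proposition formulated in \cite{Al}. It
concerns contractions with $\sigma\ge3$ factors and no contraction inside a
factor. If a sum of iterated divergences of these vanishes, then the symmetrized
part of lowest rank is itself a divergence, up to subsequent terms. One subtracts
this divergence and repeats.

Discarding contractions inside a factor amounts,
at leading order, to imposing the linearized Einstein and wave equations. Read in
this way, the proposition predicts that conserved forms with three or more
factors are trivial. We cannot quote it, since it concerns contractions whose
weight is tied to the dimension, while our expressions have unbounded order and
need not be covariant. We prove the version we need in Lemma \ref{alg}. It also
identifies exactly the leading terms that survive when $\sigma=2$.

Section \ref{sec2} states the fundamental Proposition \ref{fund} and derives the
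three theorems from it. Section \ref{sec3} states three Lemmas, and section
\ref{sec4} shows that they imply the Proposition. The Appendix proves all the
Lemmas.
\newline

{\bf Broad Discussion:} The closest earlier result is that of Anderson and Torre
\cite{AT}. They proved Theorem \ref{thm1} for Lorentzian vacuum metrics with
$n=4$ and $\Lambda=0$, using two-component spinors. Torre \cite{To} deduced that
closed vacuum universes have no local observables. Pohjanpelto \cite{Po}
classified the symmetries of semisimple Yang--Mills fields on a fixed Minkowski
space.

Barnich, Brandt and Henneaux \cite{BBH} computed the local BRST cohomology of
Einstein--Yang--Mills theory in all dimensions, including the conservation laws
of degree at most $n-2$. The conservation laws of degree $n-1$ enter their answer
as model-dependent data. Theorem \ref{thm2} supplies these data for (\ref{eqs}).

The spaces $H^{r,\sigma}$ form the first page of Vinogradov's spectral sequence
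\cite{Vi}. Their study through Koszul homology and compatibility complexes is
standard \cite{BG,Ve}, and gives the vanishing for $\sigma\ge1$, $r\le n-3$.
Gessler \cite{Ge} proved vanishing theorems for $\sigma\ge3$ for determined
systems, a class that excludes gauge theories. Theorem \ref{thm3} answers the
uniqueness part of the inverse problem of the calculus of variations
\cite{He,Kh} for (\ref{eqs}). The link between Lagrangians and symplectic
currents that we use is known from that literature.

To my knowledge, Theorem \ref{thm1} and the classification of conserved currents
are new for $n\ge5$, and also for $n=4$ when matter is present. The uniqueness of
$\omega$ and of the action, with no bound on the order, appears to be new even
for the four-dimensional vacuum. The conclusion resembles the Coleman--Mandula
theorem \cite{CM}, but no scattering theory is involved. The geometric optics
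that we use is classical \cite{Is}, as is the formal integrability of the
Einstein equations \cite{Ga}.

\section{The fundamental Proposition.}\label{sec2}

\subsection{Definitions and Terminology.}

Let $\cA$ be the algebra of germs of local functions, and $D_a$ the total
derivatives. We write $d$ for the horizontal differential and $\delta$ for the
vertical differential, that is, the variation with respect to the fields. Let
$\cE^k$ be the set of $k$-jets at which the derivatives of $E$ of order at most
$k-2$ vanish. Thus $\cE^1$ consists of all $1$-jets.

Choose an orthonormal frame that depends smoothly on the value of $g$. It
identifies tangent and cotangent spaces with a fixed inner product space $V$.
Gauge parameters and variations then take values in
$$G=V\oplus\kk,\qquad W=S^2V\oplus(V\otimes\kk)\oplus\hh .$$
Give $W$ the nondegenerate pairing
$$\langle(h,a,\psi),(h',a',\psi')\rangle=\tfrac12h_{ab}h'^{ab}
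-\tfrac14\tr h\tr h'+\langle a_b,a'^b\rangle+\langle\psi,\psi'\rangle .$$
The first variation of $\cL$ and the symplectic current are given by
\begin{equation}\label{first}
\delta\cL(v)=\langle E,v\rangle dV+d\theta(v),\qquad \omega=\delta\theta .
\end{equation}
Gauge invariance gives the identity $K^*E=0$. On $\cE$ we have $L^*=L$, $LK=0$
and $K^*L=0$. An ``operator'' will mean a linear operator in total derivatives
with coefficients in $\cA$.
\newline

{\it Symbols:} We replace $\nabla_a$ by $\xi_a$, and complexify when convenient.
With $\xi\odot X=\xi\otimes X+X\otimes\xi$, put
\begin{align*}
\kappa(\xi)(X,\chi)&=(\xi\odot X,\ \xi\otimes\chi,\ 0),\\
\beta(\xi)(h,a,\psi)&=\big(h(\xi,\cdot)-\tfrac12(\tr h)\xi,\ a(\xi)\big),\\
\ell(\xi)&=|\xi|^2-\kappa(\xi)\beta(\xi).
\end{align*}
Then $\beta$ is the transpose of $\kappa$, and $\beta\kappa=|\xi|^2$. For
$\xi\ne0$, $\kappa$ is injective and $\beta$ is surjective. The operator $K$
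differs from $K_0=\kappa(\nabla)$ by a term of order zero. Linearizing
(\ref{eqs}) gives
\begin{equation}\label{L}
L=\Box-K_0\,\beta(\nabla)+2B^c\nabla_c+(\text{order zero}),
\end{equation}
where $B^c$ is algebraic in $g,F,\phi,\nabla\phi$. It is important that $B^c$
contains no derivative of $g$.

The symbols $\kappa,\beta,\ell$ have constant real coefficients in our frame. So
a linear equation between symbols that is built from them, and is solvable at
each point, is solvable with coefficients in $\cA$.

The {\it symbol complex}, in degrees $2,1,0$, is
$$\sR:\quad 0\to\mathbb C[\xi]\otimes G\xrightarrow{\ \kappa\ }
\mathbb C[\xi]\otimes W\xrightarrow{\ \ell\ }\mathbb C[\xi]\otimes W .$$
Let $\sM=\bigoplus_k\sM_k$ be the cokernel of $\ell$; we use the same letters for
the real forms. Let $\cD(W)$ and $\cD(G)$ be the spaces of scalar-valued
operators on $W$ and $G$. Filtering by order, $\cA\otimes\sR$ is, up to signs,
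the graded complex of
$$\cD_\bullet:\quad 0\to\cD(G)\xrightarrow{\ \circ K^*\ }\cD(W)
\xrightarrow{\ \circ L\ }\cD(W).$$
Let $\cM$ be the cokernel of the last map.

\begin{lemma}\label{reg}
(a) $\sR$ is exact in degrees $1$ and $2$. No nonzero linear form in $\xi$ is a
zero divisor on $\sM$.

(b) $\cE^k$ is a submanifold whose ideal is generated by its defining equations.
For $k\ge1$, $\cE^k\to\cE^{k-1}$ is an affine bundle modelled on $\sM_k^*$. Thus
$\cM$ is the module of vertical $1$-forms on $\cE$.

(c) $\cD_\bullet$ is a resolution of $\cM$, and
$\operatorname{gr}\cM=\cA\otimes\sM$. If an operator $P'L$ has order at most
$m+2$, then $P'$ can be chosen of order at most $m$.
\end{lemma}

The order of a local function $f$ is that of $\delta f\in\cM$, and $\delta f=0$
means that $f=f(x)$. Parts (a) and (c) give a fact that we use often. Let
$\eta\neq0$ be a complex vector with constant components in our frame. Then
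\begin{equation}\label{raise}
\eta^aD_a\ \text{raises the order of each nonzero element of $\cM$ by exactly one.}
\end{equation}
The same follows for local functions $f$ with $\delta f\ne0$.

We call the elements of $\Lambda^rV\otimes\cM^{\otimes\sigma}$ the {\it $r$-forms
of length $\sigma$}; the tensor power is over $\cA$. Let
$\widetilde H^{r,\sigma}$ be their $d$-cohomology. Then $H^{r,\sigma}$ is its
skew-symmetric part.

\begin{proposition}\label{fund}
\

I. If $\sigma\ge3$, then $\widetilde H^{r,\sigma}=0$ for $r\le n-1$.

II. $\widetilde H^{r,2}=0$ for $r\le n-2$, and $\widetilde H^{n-1,2}$ is
one-dimensional, spanned by $[\omega]$.

III. $H^{r,1}=0$ for $r\le n-3$. With $K$ and $L$ acting on local functions,
$$H^{n-2,1}\cong\ker K=\zz,\qquad H^{n-1,1}\cong\ker L/\im K=\rr .$$
A closed $(n-1)$-form $j$ corresponds to $Q$ when
$dj(v)=\langle Q,Lv\rangle dV$ for all $v$. A closed $(n-2)$-form $j$ corresponds
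to $\gamma\in\ker K$ when $dj(v)=j'(Lv)$ and
$dj'(w)=\langle\gamma,K^*w\rangle dV$ for all $v,w$.
\end{proposition}

\subsection{The three Theorems follow from Proposition \ref{fund}.}

Theorem \ref{thm1} is contained in case III.
\newline

{\it Proof of Theorem \ref{thm2}:} Only $\sigma=0$ remains. The $H^{r,\sigma}$
form the first page of the spectral sequence of the double complex $(d,\delta)$.
Its $i$-th differential sends position $(r,\sigma)$ to $(r-i+1,\sigma+i)$. It
converges to the de Rham cohomology of germs on $\cE$, which consists of the
constants.

By the Proposition, no differential with $i\ge2$ enters or leaves a position with
$r\le n-1$ and $\sigma\le1$. Hence $H^{0,0}=\mathbb R$ and $H^{r,0}=0$ for
$0<r<n-2$. Also $\delta:H^{n-2,0}\to H^{n-2,1}$ is an isomorphism, and
\begin{equation}\label{seq}
0\to H^{n-1,0}\xrightarrow{\ \delta\ }H^{n-1,1}\xrightarrow{\ \delta\ }H^{n-1,2}
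\end{equation}
is exact.

For $t\in\zz$ we have $d\langle t,*F\rangle=\pm*\langle t,E^A\rangle$. So
$\delta\langle t,*F\rangle$ corresponds to $\pm(0,t)$, and the fluxes represent
$H^{n-2,0}$.

Let $Q$ be rigid and put $\lambda=\frac{n-2}2f$. By (\ref{first}),
\begin{equation}\label{noether}
\lambda\cL=\langle E,Q\rangle dV+d\theta(Q).
\end{equation}
Varying this at points of $\cE$ shows that $\lambda\theta-\delta[\theta(Q)]$
corresponds to $Q$. The last map in (\ref{seq}) sends this class to
$\lambda[\omega]$. Its kernel is therefore $\rr_0$, and the Noether currents
$\theta(Q)$ with $f=0$ represent $H^{n-1,0}$. $\square$
\newline

{\it Proof of Theorem \ref{thm3}:} On $\cE$ both $\delta\cL$ and $\delta\cL'$ are
$d$-exact. So the classes of $\cL$ and $\cL'$ in $H^{n,0}$ survive to the second
page. The second differential is injective at $(n,0)$, since all later
differentials from this position vanish and the limit is zero. Its target is
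spanned by the class of $\omega$, which is the image of $\pm[\cL]$. Hence
$[\cL']=c[\cL]$ in $H^{n,0}$ for some constant $c$.

By Lemma \ref{reg}(b), $\cL'-c\cL$ is an exact form plus a form with coefficient
in $I$. After integrating by parts,
$$\cL'-c\cL=\langle Q,E\rangle dV+d\eta .$$
Taking Euler--Lagrange expressions on $\cE$ gives $LQ=0$. By Theorem \ref{thm1},
$Q$ is a gauge symmetry plus a rigid symmetry, modulo $I$. The gauge symmetry
contributes an exact form, because $K^*E=0$. By (\ref{noether}), the rigid
symmetry contributes a multiple of $\cL$ and an exact form. The rest lies in
$I^2$. $\square$

\section{Proof of Proposition \ref{fund}: An induction on the order, and three
Lemmas.}\label{sec3}

\subsection{The induction:}

In each case we remove the leading symbol by subtracting a trivial term, and so
lower the order. The symbol of a form of length $\sigma$ depends on covectors
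$\xi_1,\dots,\xi_\sigma$, one for each factor. By the Leibniz rule, $d$ acts on
symbols as $(\xi_1+\dots+\xi_\sigma)\wedge$.

Lemma \ref{alg} shows that for $\sigma\ge3$ the leading symbol can always be
removed. For $\sigma=2$ there is one obstruction, an endomorphism $s(\xi)$ of the
polarizations of a wave with null covector $\xi$. Lemma \ref{transport} shows
that $s$ is transported along null geodesics. Lemma \ref{rigidity} uses the
freedom in the Christoffel symbols to show that $s$ is then invariant under
boosts, so that it vanishes in positive order. The case $\sigma=1$ is brought
into this scheme by linearizing the symmetry.

\subsection{The precise statements of Lemmas \ref{alg}, \ref{transport},
\ref{rigidity}:}

Let $\overline\sR_\sigma$ be the restriction of the complex
$\sR(\xi_1)\otimes\dots\otimes\sR(\xi_\sigma)$ to the subspace
$\xi_1+\dots+\xi_\sigma=0$.

A {\it null} vector will mean a nonzero complex $\xi$ with $|\xi|^2=0$. For such
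$\xi$ we have $\im\kappa\subset\ker\beta=\ker\ell$. The {\it polarization space}
is
$$\cP_\xi=\ker\beta(\xi)/\im\kappa(\xi).$$
Choose a null $\xi'$ with $\xi\cdot\xi'=1$, and let $\Pi=\{\xi,\xi'\}^\perp$. The
space
\begin{equation}\label{pol}
S^2_0\Pi\oplus(\Pi\otimes\kk)\oplus\hh
\end{equation}
lies in $\ker\beta$, meets $\im\kappa$ trivially, and has dimension
$\dim W-2\dim G$. So it maps isomorphically onto $\cP_\xi$. Here $S^2_0$ denotes
trace-free tensors, and $S^2_0\Pi\neq0$ because $n\ge4$.

Let $\Sigma_m$ be the space of $\operatorname{End}W$-valued polynomials $p$,
homogeneous of degree $m$, such that $\ell p=p'\ell$ for some polynomial $p'$.
Such a $p$ preserves $\ker\ell(\xi)$. Also $\ell p\kappa=0$, so Lemma
\ref{reg}(a) gives
\begin{equation}\label{pk}
p\kappa=\kappa x_0\quad\text{for a polynomial }x_0 .
\end{equation}
Hence $p$ induces an endomorphism $s(\xi)$ of $\cP_\xi$ for each null $\xi$. We
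call $s$ the {\it reduced symbol} of $p$. The reduced symbols of degree $m$ form
a finite-dimensional representation $\mathcal S_m$ of
$\mathfrak{so}(V)\oplus\kk$. So an element of $\cA\otimes\mathcal S_m$ has total
covariant derivatives $\nabla_cs$.

\begin{lemma}\label{alg}
(a) $H_i(\overline\sR_\sigma)=0$ if $\sigma\ge3$ and $i\ge1$, and also if
$\sigma=2$ and $i\ge2$.

(b) If $p\in\Sigma_m$ has reduced symbol zero, then $p=\kappa x+y\ell$ with
homogeneous polynomials $x,y$ of degrees $m-1$ and $m-2$.

(c) Every $p\in\Sigma_0$ has the form $(h,a,\psi)\mapsto(ch,Ca,D\psi)$, with $c$
a scalar, $C\in\operatorname{End}\kk$ and $D\in\operatorname{End}\hh$.
\end{lemma}

\begin{lemma}\label{transport}
For null $\xi$, the map $B^c\xi_c$ induces an endomorphism $b(\xi)$ of $\cP_\xi$.

Let $P$ and $N$ be operators on $W$ of orders at most $m$ and $m+1$, with
$$LP+N=P'L$$
for some operator $P'$. Assume that for null $\xi$ the symbol of order $m+1$ of
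$N$ is a scalar $\rho(\xi)$, modulo maps into $\im\kappa(\xi)$. Then the symbol
of $P$ lies in $\cA\otimes\Sigma_m$, and its reduced symbol satisfies
\begin{equation}\label{tr}
\xi^c(\nabla_cs)(\xi)+[b(\xi),s(\xi)]=-\tfrac12\rho(\xi)
\quad\text{for all null }\xi .
\end{equation}
\end{lemma}

\begin{lemma}\label{rigidity}
Let $s\in\cA\otimes\mathcal S_m$ satisfy (\ref{tr}) with $\rho=0$. Then $s$
depends only on $x$ and the undifferentiated fields. If $m\ge1$, then $s=0$.
\end{lemma}

\section{Proof that Proposition \ref{fund} follows from Lemmas \ref{alg},
\ref{transport}, \ref{rigidity}.}\label{sec4}

\subsection{Derivation of case I and of the other vanishing statements.}

Filter the forms of length $\sigma$ by their total order in the $\sigma$
arguments. The graded complex is
$$\big(\cA\otimes\Lambda^\bullet V\otimes\sM^{\otimes\sigma},\
(\xi_1+\dots+\xi_\sigma)\wedge\big).$$
This is the Koszul complex of the $n$ components of $\sum\xi_i$. By Lemma
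\ref{reg}(a), $\sR(\xi_1)\otimes\dots\otimes\sR(\xi_\sigma)$ is a free resolution
of $\sM^{\otimes\sigma}$. Computing Tor in two ways, the graded cohomology in
degree $r$ is $\cA\otimes H_{n-r}(\overline\sR_\sigma)$.

This vanishes in the ranges claimed in I and II, by Lemma \ref{alg}(a). It
vanishes in the range claimed in III because $\sR$ has length two. In those
ranges the leading symbol of a closed form is that of an exact form. We subtract
the exact form and induct on the order. $\square$

\subsection{Derivation of case II.}

{\it Translation into operators:} Consider the double complex
$\Lambda^\bullet V\otimes\cD_\bullet^{\otimes\sigma}$. Since $\cM$ is free over
$\cA$, the complex $\cD_\bullet^{\otimes\sigma}$ resolves $\cM^{\otimes\sigma}$.
Each of its terms has $d$-cohomology only in degree $n$, because its graded
complex is the Koszul complex of a free module. In degree $n$, integration by
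parts removes all derivatives from the last argument, in a unique way. So
$\widetilde H^{n-i,\sigma}$ is the $i$-th homology of the complex of these normal
forms.

For $\sigma=1$ that complex is
$$\cA\otimes G\xrightarrow{\ K\ }\cA\otimes W\xrightarrow{\ L\ }\cA\otimes W .$$
This gives the two isomorphisms in III, with the stated correspondences.

For $\sigma=2$ it is a complex $\mathcal C$ of operators. Its differentials from
degrees $2$ and $1$ are
\begin{equation}\label{C}
(X,Y,X')\mapsto(KX+YL,\ LY+X'K^*),\qquad (P,P')\mapsto LP-P'L .
\end{equation}
Its graded complex is $\cA\otimes\overline\sR_2$. Here filtration degree $m$
means order at most $m$ for $P,P'$, at most $m-1$ for $X,X'$, and at most $m-2$
for $Y$. By Lemma \ref{reg}(c), in a cycle $P$ determines $P'$ up to $X'K^*$.
Therefore
\begin{equation}\label{H2}
\widetilde H^{n-1,2}\cong\{P:\ LP=P'L\text{ for some }P'\}\,/\,\{KX+YL\}.
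\end{equation}

Varying (\ref{first}) gives
$d\omega(v,w)=\pm(\langle Lv,w\rangle-\langle v,Lw\rangle)dV$ on $\cE$. So
$[\omega]$ corresponds to the cycle $\pm(1,1)$. Suppose that this cycle is a
boundary, and take a preimage of least filtration degree $m$. Then $m\ge1$, since
$\mathcal C_2$ is zero in filtration degree $0$. The leading symbol of the
preimage is thus a cycle. It is a boundary because $H_2(\overline\sR_2)=0$, and
this contradicts the choice of $m$. Hence $[\omega]\ne0$.
\newline

{\it A remark on $T$:} We will use twice that
\begin{equation}\label{nondeg}
T(\Phi,F)=0\text{ for all }F\quad\Longrightarrow\quad\Phi=0 .
\end{equation}
Indeed, evaluate on $(\eta,\eta)$ with $\eta$ null. Since $F(\eta,\cdot)$ is
arbitrary in $\eta^\perp\otimes\kk$, we get $\Phi(\eta,\cdot)\in\eta\otimes\kk$.
So each component of $\Phi$ is a skew endomorphism of $V$ for which all null
vectors are eigenvectors. The null cone is irreducible and spans $V$, so this
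endomorphism is a scalar, hence zero.
\newline

{\it The induction:} Let $LP=P'L$, with $P$ of order $m\ge1$. By Lemmas
\ref{transport} and \ref{rigidity}, its reduced symbol is zero. By Lemma
\ref{alg}(b), subtracting some $KX+YL$ lowers its order. So we may assume $m=0$.

Then $P=(c,C,D)$ as in Lemma \ref{alg}(c). By (\ref{pol}) the reduced symbol
determines $c,C,D$. By Lemma \ref{rigidity} they depend only on $(x,u)$.

We may take $P'$ of order zero. Since $P$ commutes with $\ell$, we have
$(P'-P)\ell=0$. By Lemma \ref{reg}(a), $P'-P$ is then a polynomial multiple of
$\beta$, so it is zero. Thus $LP=PL$.

The blocks of $L$ from $a$ and from $\psi$ to the metric component have order
one. Comparing their symbols in $LP=PL$ gives
$$T\big(\xi\wedge(C-c)a,F\big)=0,\qquad
\xi\odot\langle(D-c)\psi,\nabla\phi\rangle=0 .$$
For fixed $(x,u)$ these hold for an open set of values of $F$ and $\nabla\phi$,
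hence for all values. So $C$ and $D$ are multiplication by $c$.

Now (\ref{tr}) says that $\xi^aD_ac=0$ for all null $\xi$. By (\ref{raise}), $c$
is a function of $x$ alone, and then it is constant. So (\ref{H2}) is spanned by
the identity. $\square$

\subsection{Derivation of case III.}

It remains to compute $\ker K$ and $\ker L/\im K$.

Suppose first that $K(X,\chi)$ has the form (\ref{rigid}). Then
$\xi^a\xi^b\nabla_aX_b=0$ for null $\xi$. Lemma \ref{rigidity}, applied to the
scalar $s(\xi)=X\cdot\xi$, gives $X=0$. Thus $d\chi+[A,\chi]=CA$. By
(\ref{raise}) we have $\chi=\chi(x)$, and the terms without $A$ show that $\chi$
is constant. So $\ker K=\zz$, and the only rigid gauge symmetries are the
$K(0,t)$.

Taking Euler--Lagrange expressions in (\ref{noether}) shows that rigid symmetries
lie in $\ker L$. Hence $\rr$ injects into $\ker L/\im K$.

Now let $Q=(h,a,\psi)$ satisfy $LQ=0$. We reduce it to a rigid symmetry in three
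steps.
\newline

{\it Step 1: Removing the vector field.} Let the operator $P$ represent
$\delta Q\in\cM\otimes W$. Vary the equation $LQ=0$, and use the symmetry of the
second variation of $E$. This gives
\begin{equation}\label{inh}
LP+N=P'L,
\end{equation}
where $N$ is the variation of the operator $L$ in the direction $Q$. It has order
at most two. In coordinates, with the index of $X$ lowered, $\kappa$ does not
depend on the fields. So the second-order symbol of $N$ is $-h(\xi,\xi)$ modulo
maps into $\im\kappa$.

Equation (\ref{inh}) keeps its form when we subtract $KX+YL$ from $P$. While $P$
has order $m\ge2$, Lemma \ref{transport} applies with $\rho=0$. So we can lower
the order as in case II, until $m=1$. Then (\ref{tr}) holds with
$\rho=-h(\xi,\xi)$.

The function $\tr s(\xi)/\dim\cP_\xi$ is regular and homogeneous of degree one on
the null cone minus its vertex. The cone is a normal variety, so this function
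equals $\Xi\cdot\xi$ for a local vector field $\Xi$. The trace of (\ref{tr}) is
\begin{equation}\label{conf}
2\xi^a\xi^b\nabla_a\Xi_b=h(\xi,\xi).
\end{equation}
The trace-free part $s-\Xi\cdot\xi$ satisfies (\ref{tr}) with $\rho=0$. By Lemma
\ref{rigidity}, $s=\Xi\cdot\xi$.

The variation of $K(\Xi,0)$ is $K(\delta\Xi,0)$ plus a first-order operator,
whose symbol is $\Xi\cdot\xi$ modulo maps into $\im\kappa$. Replace $Q$ by
$Q-K(\Xi,0)$. By (\ref{conf}), we now have $h=fg$ for a local function $f$. The
new reduced symbol of order one is zero, so Lemma \ref{alg}(b) lowers the order
of $P$ to zero.

For $h=fg$ the second-order symbol of $N$ is $-f\ell$. So (\ref{inh}) shows that
$P\in\cA\otimes\Sigma_0$. By Lemma \ref{alg}(c),
\begin{equation}\label{dQ}
\delta Q=K(\mathbf X,\boldsymbol\chi)+(c\,\delta g,\ C\delta A,\ D\delta\phi).
\end{equation}
Here $\mathbf X,\boldsymbol\chi$ have components in $\cM$, and $c,C,D$ have
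components in $\cA$.

Evaluate the metric component of (\ref{dQ}) on $(\eta,\eta)$, with $\eta$ null:
$$(f-c)\,\delta g(\eta,\eta)=2\eta^a\eta^b\nabla_a\mathbf X_b .$$
If $\mathbf X\ne0$, choose $\eta$ so that $\eta^b\mathbf X_b$ has the same order
as $\mathbf X$. By (\ref{raise}) the right side then has positive order, which is
impossible. So $\mathbf X=0$ and $f=c$. Now (\ref{dQ}) gives $\delta f=0$, that
is, $f=f(x)$.
\newline

{\it Step 2: Removing the gauge parameter.} We have
$\delta a=\nabla\boldsymbol\chi+C\delta A$. Apply $\delta$, and put
$\gamma=\delta C+\ad\boldsymbol\chi$. On two variations $v_1,v_2$ with
$A$-components $a_1,a_2$, we obtain
\begin{equation}\label{dd}
\nabla\big[\delta\boldsymbol\chi(v_1,v_2)\big]+\gamma(v_1)a_2-\gamma(v_2)a_1=0 .
\end{equation}
Since $H_n(\overline\sR_2)=0$, $\nabla$ raises the total order of a nonzero
$0$-form of length two by exactly one.

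Suppose that $\gamma\ne0$, with order $k$ and leading symbol $\hat\gamma$. Then
$\delta\boldsymbol\chi$ has order at most $k-1$.

If $k\ge1$, take symbols of degree $k$ in (\ref{dd}) and set $\xi_2=0$. The last
term drops out, and $v_2\in W$ is unconstrained because $\ell(0)=0$. Take
$a_2=e\otimes t$ and wedge with $\xi_1$. This gives
$(\xi_1\wedge e)\,\hat\gamma t=0$ for all $e$ and $t$. By Lemma \ref{reg}(a),
$\hat\gamma=0$, a contradiction.

If $k=0$, then $\gamma(v_1)a_2=\gamma(v_2)a_1$ for all $v_1,v_2\in W$. Take
$a_i=e_i\otimes t_i$ with $e_1,e_2$ independent. Then $\gamma(v_1)t_2=0$. Such
$v_1$ span $W$, so this is again a contradiction.

Thus $\gamma=0$, and (\ref{dd}) gives $\delta\boldsymbol\chi=0$. By the
Poincar\'e lemma, $\boldsymbol\chi=\delta\chi$ for a local function $\chi$.
Replace $Q$ by $Q-K(0,\chi)$. Then
$$\delta a=(C+\ad\chi)\delta A,\qquad \delta\psi=(D+\chi)\delta\phi,$$
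and $\delta(C+\ad\chi)=\gamma=0$. After renaming $C$,
\begin{equation}\label{point}
Q=\big(f(x)g,\ C(x)A+\alpha(x),\ Z(x,\phi)\big).
\end{equation}

{\it Step 3: The point symmetries.} Write $Z'=\partial Z/\partial\phi$. Under
(\ref{point}), the variations of $F$ and $\nabla\phi$ are $CF+\Phi$ and
$Z'\nabla\phi+\Psi$, where
\begin{align*}
\Phi_{bc}&=(\partial_bC)A_c-(\partial_cC)A_b+(d\alpha)_{bc}
+[a_b,A_c]+[A_b,a_c]-C[A_b,A_c],\\
\Psi_b&=\partial_bZ-Z'A_b\phi+A_bZ+a_b\phi .
\end{align*}
These depend only on $(x,u)$. The metric component of $LQ=0$ is
\begin{align*}
0={}&(n-2)\nabla_b\nabla_cf+(\Box f)g_{bc}+T\big((2C-f)F+2\Phi,F\big)_{bc}\\
&+\langle Z'\nabla_b\phi+\Psi_b,\nabla_c\phi\rangle
+\langle\nabla_b\phi,Z'\nabla_c\phi+\Psi_c\rangle\\
&+\tfrac2{n-2}\big(fU+dU(Z)\big)g_{bc}.
\end{align*}
This involves only $1$-jets, which are unconstrained. It is a polynomial in the
Christoffel symbols, $F$ and $\nabla\phi$, and these are independent variables.
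Comparing coefficients and using (\ref{nondeg}), we find
$$df=0,\qquad C+C^\top=f\,\mathrm{id}_\kk,\qquad \Phi=0,$$
$$Z'\text{ is skew},\qquad \Psi=0,\qquad dU(Z)=-fU .$$

Consider the parts of $\Phi$ of degrees $2,1,0$ in $A$. They say that $C$ is a
derivation, that $dC+\ad\alpha=0$, and that $d\alpha=0$. Write $\alpha=d\chi(x)$
and subtract $K(0,\chi)$. The symmetry keeps the form (\ref{point}), now with
$\alpha=0$ and $C$ constant.

The equation $\Psi=0$ then says that $\partial_bZ=0$ and
$Z't\phi-tZ=(Ct)\phi$ for $t\in\kk$. Since $Z'$ is skew, $Z$ is a Euclidean
Killing field $D\phi+\phi_1$. We have obtained (\ref{rigid}) and (\ref{rigid2}).
$\square$

\section{Appendix.}

\subsection{Proof of Lemmas \ref{reg} and \ref{alg}.}

We use the theorem of Buchsbaum and Eisenbud \cite{BE} in the following form.

\begin{quote}
Let $0\to R_N\to\dots\to R_j$ be a complex of finite free modules over a complex
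polynomial ring. Suppose that for each $i\ge1$, the set of points where the
complex of fibres fails to be exact in some degree $\ge j+i$ has codimension at
least $i$. Then the complex is exact in all degrees $>j$.
\end{quote}

Indeed, generic exactness is their rank condition. The map leaving $R_{j+i}$ has
its generic rank outside the $i$-th set, which gives their depth condition.

The fibre of $\sR$ at $\xi$ has no homology in positive degree if $|\xi|^2\ne0$.
It has homology in degrees at most $1$ if $\xi$ is null, and at most $2$ if
$\xi=0$.
\newline

{\it Proof of Lemma \ref{reg}:} (a) In $V$, and in any hyperplane of $V$, the
null vectors have codimension one and the origin has codimension at least two. So
$\sR$ is exact in positive degrees, and it remains so on every hyperplane. The
latter says that the linear form defining the hyperplane is not a zero divisor on
$\sM$.

(b) We induct on $k\ge2$. Over $\cE^{k-1}$ the new equations are affine in the
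$k$-th derivatives. Their linear part is the first map in
$$S^kV\otimes W\xrightarrow{\ \ell(\partial)\ }S^{k-2}V\otimes W
\xrightarrow{\ \beta(\partial)\ }S^{k-3}V\otimes G .$$
This sequence is the transpose of a graded piece of $\sR$. So it is exact, and
the kernel of its first map is $\sM_k^*$.

If the jet of $u$ at a point lies in $\cE^{k-1}$, then $E(u)$ vanishes there to
order $k-2$. Since $K^*E=0$, its Taylor term of degree $k-2$ is killed by
$\beta(\partial)$. By exactness, it can be cancelled by changing the $k$-th
derivatives of $u$. The new equations are thus solvable and of constant rank,
which proves (b).

(c) This follows from (a) by subtracting leading symbols. For instance, suppose
that $P'L$ has order at most $m+2$, while $P'$ has order greater than $m$. Then
the symbol of $P'$ is $x'\beta$ for some $x'$, and we lower the order of $P'$ by
adding a term $X'K^*$. $\square$
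\newline

{\it Proof of Lemma \ref{alg}(a):} Stratify the space $\sum\xi_i=0$ according to
which $\xi_i$ are null and which are zero. On a stratum with $\mu$ null and $\nu$
zero covectors, the fibre of $\overline\sR_\sigma$ has homology in degrees at
most $\mu+2\nu$, by the K\"unneth formula. For $\sigma\ge3$ it suffices to show
that the stratum has codimension at least $\mu+2\nu$.

If $\mu+\nu<\sigma$, eliminate one of the remaining covectors. The codimension is
then $\mu+n\nu$. So suppose that $\mu+\nu=\sigma$.

\begin{enumerate}
\item If $\mu=0$, the codimension is $n(\sigma-1)\ge2\sigma$.
\item If $\mu=1$, the stratum is empty.
\item If $\mu=2$, then $\nu\ge1$, and the codimension is $n\nu+1\ge2\nu+2$.
\item Let $\mu\ge3$. Where the null covectors are not all proportional, their sum
is a submersion from the product of the cones to $V$. That part of the stratum
has dimension $\mu(n-1)-n$. The part where they are proportional has dimension
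$n+\mu-3$, which is smaller by $(\mu-2)(n-2)-1>0$. So the codimension is at least
$\mu+n\nu$.
\end{enumerate}

This proves the claim for $\sigma\ge3$.

For $\sigma=2$, the fibre has homology in degrees at most $2$ on the null cone,
and at most $4$ at the origin. The criterion with $j=1$ gives exactness in
degrees $\ge2$. $\square$
\newline

{\it Proof of Lemma \ref{alg}(b):} By (a), the cokernel of the differential of
$\overline\sR_2$ from degree $2$ to degree $1$ has a free resolution of length
$3$. By the Auslander--Buchsbaum formula, its depth at the origin is at least
$n-3\ge1$. So its submodule $H_1(\overline\sR_2)$ has no nonzero element
supported at the origin. As in (\ref{H2}),
$$H_1(\overline\sR_2)=\Big(\bigoplus_m\Sigma_m\Big)\big/\{\kappa x+y\ell\}.$$
It is therefore enough to write $p=\kappa x+y\ell$ in the local ring of each
point $\xi_0\ne0$.

If $|\xi_0|^2\ne0$, use $1=|\xi|^{-2}(\kappa\beta+\ell)$ and (\ref{pk}).

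Let $\xi_0$ be null. Near $\xi_0$, choose a subbundle $W_1$ of $\ker\beta$ that
maps isomorphically onto $\cP_{\xi_0}$ at $\xi_0$. Choose also a complement $W_2$
to $\ker\beta$. At $\xi_0$, the map $\ell$ sends $W_2$ isomorphically onto
$\im\kappa$. Hence, near $\xi_0$,
$$W=\im\kappa\oplus W_1\oplus W_2=\ell(W_2)\oplus W_1\oplus W_2,
\qquad \ell|_{W_1}=|\xi|^2 .$$
Let $\bar p$ be $p$ followed by the projection to $W/\im\kappa$. By (\ref{pk}) it
kills $\im\kappa$. Since the reduced symbol is zero, $\bar p|_{W_1}$ vanishes on
the null cone, and so it is divisible by $|\xi|^2$.

Define $\bar y$ to be $|\xi|^{-2}\bar p$ on $W_1$, to be $\bar p\,\ell^{-1}$ on
$\ell(W_2)$, and to be zero on $W_2$. Then $\bar p=\bar y\ell$. If $y$ lifts
$\bar y$, then $p-y\ell$ takes values in the subbundle $\im\kappa$, as required.
$\square$
\newline

{\it Proof of Lemma \ref{alg}(c):} For null $\xi$, the spaces $\im\kappa(\xi)$
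span $S^2V\oplus(V\otimes\kk)$, and the spaces $\ker\beta(\xi)$ intersect in
$\hh$. So $p$ preserves $\hh$.

In (\ref{pk}) the map $x_0$ is now constant. Thus
$p(\xi\odot X)=(\xi\odot x_1X,\ \xi\otimes x_2X,\ 0)$ for linear maps $x_1,x_2$.
Symmetry in $\xi$ and $X$ forces $x_1$ to be a scalar and $x_2$ to be zero.

Likewise $p(e\otimes t)=(e\odot x_3t,\ e\otimes Ct,\ 0)$. If $\xi$ is null and
$e\perp\xi$, this must lie in $\ker\beta(\xi)$. That is,
$(\xi\cdot x_3t)e=(e\cdot x_3t)\xi$. Taking $e$ independent of $\xi$ gives
$\xi\cdot x_3t=0$ for all null $\xi$. So $x_3=0$. $\square$

\subsection{Proof of Lemma \ref{transport}.}

Write $B(\xi)=B^c\xi_c$ and $L_0=\Box-K_0\beta(\nabla)$. Since $\ell\kappa=0$,
commuting covariant derivatives shows that $L_0K_0$ has order at most one. The
second-order symbol of $LK=0$ is therefore
$$\ell(\xi)(K-K_0)+2B(\xi)\kappa(\xi)=0 .$$
For null $\xi$ we have $\ell=-\kappa\beta$, so $B(\xi)$ preserves $\im\kappa$.
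Both $L$ and $L_0$ are self-adjoint, so $B(\xi)$ is skew. Hence it also preserves
$(\im\kappa)^\perp=\ker\beta$. This defines $b(\xi)$.

By Lemma \ref{reg}(c) we may take $P'$ of order at most $m$. The symbols of order
$m+2$ then give $\ell p=p'\ell$, so $p\in\cA\otimes\Sigma_m$.

A point of $\cE$ is a formal power series solution $u$ at some $x$. We compute on
this solution, with complex formal power series. Given a null covector at $x$,
there is a series $\zeta$ with $|d\zeta|^2=0$ that has this covector as its
differential at $x$. Put $\xi=d\zeta$. Since $\nabla_\xi\xi=0$, the operator
$$\mathcal T=2\nabla_\xi+\Box\zeta+2B(\xi)$$
preserves $\ker\beta(\xi)$ and $\im\kappa(\xi)$. So it acts on sections of
$\cP_\xi$.

Let $\tau$ be a formal parameter, and let
$v=e^{\tau\zeta}(v_0+\tau^{-1}v_1+\cdots)$ with $\beta(\xi)v_0=0$. By (\ref{L}),
\begin{equation}\label{wkb}
e^{-\tau\zeta}Lv=\tau\Big(\mathcal Tv_0
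-\kappa(\xi)\big(\beta(\nabla)v_0+\beta(\xi)v_1\big)\Big)+O(1).
\end{equation}
The vector field $\xi$ does not vanish at $x$. So we can solve
$\mathcal T[v_0]=0$ in $\cP_\xi$, with any prescribed value at $x$. Since
$\beta(\xi)$ is onto, we can then choose $v_1$ so that $e^{-\tau\zeta}Lv=O(1)$.
It follows that
$$e^{-\tau\zeta}(LP+N)v=e^{-\tau\zeta}P'Lv=O(\tau^m).$$

Now $\tau^{-m}Pv$ has the same form as $v$, with leading term
$p(\xi)v_0\in\ker\beta(\xi)$. Apply (\ref{wkb}) to it. The coefficient of
$\tau^{m+1}$ above, taken modulo $\im\kappa$, gives
$$\mathcal T\big(s(\xi)[v_0]\big)+\rho(\xi)[v_0]=0 .$$
Since $\mathcal T[v_0]=0$ and the value of $[v_0]$ at $x$ is arbitrary, we get
$[\mathcal T,s(\xi)]=-\rho(\xi)$ at $x$. In view of $\nabla_\xi\xi=0$, this is
(\ref{tr}). $\square$

\subsection{Proof of Lemma \ref{rigidity}.}

Fix a null $\xi$ with constant components in our frame. Let
$\Gamma_\xi\in\mathfrak{so}(V)$ be the Levi-Civita connection form evaluated on
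$\xi$, and put $A_\xi=A(\xi)$. The hypothesis is
\begin{equation}\label{frame}
\xi^cD_c\big(s(\xi)\big)+(\Gamma_\xi\cdot s)(\xi)+[A_\xi+b(\xi),s(\xi)]=0 .
\end{equation}

Suppose that $s$ has order $k\ge1$. Choose $\xi$ so that $s(\xi)$ has order $k$.
By (\ref{raise}), the first term of (\ref{frame}) has order $k+1$. The other
terms have order at most $k$, which is a contradiction. So $s$ depends only on
$(x,u)$.

Equation (\ref{frame}) is now affine in the free variables $\partial_cg_{ab}$.
Change these by $\eta_ce_{ab}$, where $e$ is symmetric and $\eta\cdot\xi=0$;
complex values are allowed by linearity. This does not change the derivative
along $\xi$ of any function of $(x,u)$, including $s$ and the frame. Nor does it
change $A_\xi$ or $b(\xi)$. The formula for the Christoffel symbols shows that it
changes $(\Gamma_\xi)_{ab}$ by
$$\tfrac12(e_{ac}\eta_b-e_{bc}\eta_a)\xi^c .$$
The vector $e_{ac}\xi^c$ is arbitrary, and $V\wedge\xi^\perp=\Lambda^2V$. So
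these changes span $\mathfrak{so}(V)$.

Hence $(J\cdot s)(\xi)=0$ for all $J\in\mathfrak{so}(V)$ and all null $\xi$. That
is, each value of $s$ is invariant under $SO(n,\mathbb C)$.

Consider the boost that sends $\xi$ to $2\xi$ and $\xi'$ to $\frac12\xi'$, and
fixes $\Pi$. By (\ref{pol}), it acts as the identity on $\cP_\xi=\cP_{2\xi}$.
Therefore
$$s(\xi)=s(2\xi)=2^ms(\xi),$$
and $s=0$ if $m\ge1$. $\square$

\begin{thebibliography}{99}
\bibitem{Al} S. Alexakis, {\it The decomposition of global conformal invariants
IV: A proposition on local Riemannian invariants}, arXiv preprint, 2009.
\bibitem{AT} I. M. Anderson, C. G. Torre, {\it Classification of local
generalized symmetries for the vacuum Einstein equations}, Comm. Math. Phys. 176
(1996).
\bibitem{BBH} G. Barnich, F. Brandt, M. Henneaux, {\it Local BRST cohomology in
Einstein--Yang--Mills theory}, Nuclear Phys. B 455 (1995).
\bibitem{BG} R. L. Bryant, P. A. Griffiths, {\it Characteristic cohomology of
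differential systems I}, J. Amer. Math. Soc. 8 (1995).
\bibitem{BE} D. Buchsbaum, D. Eisenbud, {\it What makes a complex exact?},
J. Algebra 25 (1973).
\bibitem{CM} S. Coleman, J. Mandula, {\it All possible symmetries of the $S$
matrix}, Phys. Rev. 159 (1967).
\bibitem{Ga} J. Gasqui, {\it Sur la r\'esolubilit\'e locale des \'equations
d'Einstein}, Compositio Math. 47 (1982).
\bibitem{Ge} D. Gessler, {\it On the Vinogradov $\mathcal C$-spectral sequence
for determined systems of differential equations}, Differential Geom. Appl. 7
(1997).
\bibitem{He} M. Henneaux, {\it On the inverse problem of the calculus of
variations in field theory}, J. Phys. A 17 (1984).
\bibitem{Is} R. A. Isaacson, {\it Gravitational radiation in the limit of high
frequency I}, Phys. Rev. 166 (1968).
\bibitem{Kh} I. Khavkine, {\it Presymplectic current and the inverse problem of
the calculus of variations}, J. Math. Phys. 54 (2013).
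\bibitem{Po} J. Pohjanpelto, {\it Classification of generalized symmetries of the
Yang--Mills fields with a semi-simple structure group}, Differential Geom. Appl.
21 (2004).
\bibitem{To} C. G. Torre, {\it Gravitational observables and local symmetries},
Phys. Rev. D 48 (1993).
\bibitem{Ve} A. Verbovetsky, {\it Notes on the horizontal cohomology}, Contemp.
Math. 219 (1998).
\bibitem{Vi} A. M. Vinogradov, {\it The $\mathcal C$-spectral sequence,
Lagrangian formalism, and conservation laws I, II}, J. Math. Anal. Appl. 100
(1984).
\end{thebibliography}
\end{document}
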